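\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\PH}{\mathbb{P}_H}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Magnetoviscoelastic fluids with large temperature]{Global solutions for non-isothermal magnetoviscoelastic fluids with large temperature and incompatible deformation}
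\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a heat-conducting incompressible magnetoviscoelastic fluid in $\bR^N$, $N=2,3$, with temperature-dependent coefficients and without deformation diffusion. Shao and Simonett proved global existence near a constant equilibrium, under compatibility conditions on the deformation tensor. We show that the strong solution is global for an initial temperature of any size, provided that the velocity, the strain and the gradient of the magnetization are small. Neither compatibility conditions nor negative Sobolev norms are required. The smallness threshold involves no derivative of the temperature, and for Lipschitz coefficients it is a negative power of the temperature oscillation. An example of norm inflation shows that stability fails without such a power.
\end{abstract}

\maketitle

\section{Introduction}

A magnetoviscoelastic fluid turns kinetic, elastic and magnetic energy into heat, and the heat changes its material coefficients. A thermodynamically consistent model for this interaction was proposed by Du, Shao and Simonett \cite{DSS}. Without artificial diffusion of the deformation, its Cauchy problem on $\bR^N$, $N=2,3$, reads
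\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_t u+u\cdot\nabla u-\nabla\cdot(\nu(\theta)\nabla u)+\nabla\pi&=-\nabla\cdot(\nabla m\odot\nabla m)+\nabla\cdot(FF^{\sT}),\\
\nabla\cdot u&=0,\\
\partial_tF+u\cdot\nabla F&=(\nabla u)^{\sT}F,\\
\partial_t\theta+u\cdot\nabla\theta-\nabla\cdot(\kappa(\theta)\nabla\theta)&=\nu(\theta)|\nabla u|^2+\alpha(\theta)\big|\Delta m+|\nabla m|^2m\big|^2,\\
\partial_tm+u\cdot\nabla m&=-\alpha(\theta)\,m\times(m\times\Delta m)-\beta(\theta)\,m\times\Delta m,\\
|m|&=1,\\
(u,F,\theta,m)|_{t=0}&=(u_0,F_0,\theta_0,m_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $\pi$, the deformation tensor $F\in\bR^{N\times N}$, the temperature $\theta$ and the magnetization $m\in\mathbb S^2$. We write $[\nabla u]_{ij}=\partial_iu_j$ and $[\nabla m\odot\nabla m]_{ij}=\partial_im\cdot\partial_jm$.

\medskip
For isothermal viscoelastic fluids, global solutions near equilibrium go back to Lin-Liu-Zhang \cite{LLZ05}, Chen-Zhang \cite{CZ06} and Lei-Liu-Zhou \cite{LLZ08}. These works rely on divergence and curl identities for $F_0$. Zhu \cite{Zhu} and Chen-Zhu \cite{CZ23} dispensed with the identities by time-weighted energy estimates, which require data in a Sobolev space of negative order; see also \cite{AWW}. The magnetic model was studied with deformation diffusion by Bene\v{s}ov\'a, Forster, Liu and Schl\"omerkemper \cite{BFLS}, and without it by Jiang, Liu and Luo \cite{JLL}.

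For heat-conducting viscoelastic fluids without magnetization, Wang, Xin and Yuan \cite{WXY} constructed global weak solutions for small data. Ai and Wang \cite{AW} obtained global strong solutions in $\bR^3$ without the divergence and curl identities. They assume constant coefficients and smallness of $(u_0,F_0F_0^{\sT}-I_N,\theta_0-1)$ in $H^2\cap\dot H^{-1}$, and they leave open whether $\dot H^{-1}$ can be omitted \cite[Remark~1.2]{AW}.

The work closest to ours is that of Shao and Simonett \cite{SS}. They proved that \eqref{sys} is locally well-posed in $H^s$, $s\ge2$. They also proved \cite[Theorem~2.2]{SS} that the solution is global if, for a constant $\theta_*>0$,
\begin{equation}\label{SS-cond}
\nabla\cdot F_0=0,\qquad\det F_0=1,\qquad\|(u_0,F_0-I_N,\theta_0-\theta_*,\nabla m_0)\|_{H^s}\ \text{ is small}.
\end{equation}
Their argument uses in addition that $F_0^{-1}$ is a Jacobian matrix.

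The present paper removes the smallness of the temperature and all the compatibility conditions on $F_0$. It also weakens the remaining smallness conditions, to $L_2\cap L_\infty$ for $(u_0,\nabla m_0)$ and to $L_2\cap C^\gamma$ for the strain $F_0F_0^{\sT}-I_N$, with $\gamma>0$ arbitrarily small. The threshold depends on $\theta_0$ only through its range. It is natural to ask for a stability threshold that does not depend on $\theta_0$ at all, and we show that in general there is none.

\medskip
Two difficulties arise. First, the coefficients are far from constant, and the estimates may use no modulus of continuity of $\theta_0$. The heat source is then of order $1/t$ near $t=0$. We prove that it is nevertheless a small Carleson measure, by a uniformly local energy estimate which holds for measurable coefficients. This bounds the temperature, and the De~Giorgi-Nash theorem makes the coefficients H\"older continuous at the scale $\min\{1,\sqrt t\}$. Carleson norms and uniformly local energies are borrowed from the Navier-Stokes theory of Koch-Tataru \cite{KT} and Lemari\'e-Rieusset \cite{LR}.

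Second, no decay rate is available to control the transport of $F$. We therefore estimate the displacement of the fluid from its initial position, and regard the initial strain as a force which is small but does not decay. The energy identity controls the low frequencies of the displacement gradient, and its high frequencies are damped along particle paths. The damping is a frequency-localized form of the effective flux argument of Hoff \cite{Hoff}, which appears for viscoelastic fluids in \cite{CZ06,HL,SS}.

Section~\ref{S:main} contains the statements. In Section~\ref{S:prelim} we reformulate the system and collect the linear estimates. Global existence is proved in Section~\ref{S:global}, and norm inflation in Section~\ref{S:inflation}. A weight needed there is constructed in the Appendix.

\medskip\noindent
{\bf Notation:}
$Du=(\nabla u)^{\sT}$ is the Jacobian matrix, and $[\dv S]_i=\partial_jS_{ij}$. The Helmholtz projection is $\PH$, and $H^s_\sigma=\PH H^s$. We write $B_r(x)$ for balls, $[g]_a$ for the H\"older seminorm of order $a$ in the space variable, and $\|g\|_{C^a}=\|g\|_\infty+[g]_a$. The norm of an intersection is the sum of the norms. Further,
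\[
J_T=[0,T],\qquad\bE^r(J_T)=L_2((0,T);H^{r+1})\cap H^1((0,T);H^{r-1}),\qquad\rho=\rho(t)=\min\{1,\sqrt t\}.
\]
Recall that $\bE^r(J_T)\hookrightarrow C(J_T;H^r)$ and $H^2\hookrightarrow C^{1/2}$.

\medskip\noindent
{\bf Assumptions:}
As in \cite{SS}, $s\ge2$ is an integer, the functions $\alpha,\beta,\nu$ and the symmetric matrix $\kappa$ are smooth on $\bR$, and
\begin{equation}\label{bounds}
0<\underline\alpha\le\alpha\le\overline\alpha,\qquad0\le\beta\le\overline\beta,\qquad0<\underline\nu\le\nu\le\overline\nu,\qquad0<\underline\kappa I_N\le\kappa\le\overline\kappa I_N .
\end{equation}

\section{Main Theorems}\label{S:main}

We call the initial data \emph{admissible} if
\[
(u_0,F_0-I_N,\nabla\theta_0,\nabla m_0)\in H^s_\sigma\times H^s\times H^{s-1}\times H^s,\qquad|m_0|\equiv1,
\]
and if $\theta_-:=\inf\theta_0>0$ and $\theta_+:=\sup\theta_0<\infty$. We take the local theory from \cite{SS}.

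\begin{theorem}[{\cite[Theorem~2.1]{SS}}]\label{T:local}
For admissible data, \eqref{sys} has a unique solution on some interval $J_T$ with
\begin{gather*}
u,\nabla m\in\bE^s(J_T),\qquad F-I_N\in C(J_T;H^s)\cap C^1(J_T;H^{s-1}),\qquad\nabla\theta\in\bE^{s-1}(J_T),\\
\theta\in L_\infty((0,T)\times\bR^N),\qquad\partial_t\theta\in L_2((0,T);H^{s-1}),\qquad\partial_tm\in L_2((0,T);H^s).
\end{gather*}
The time $T>0$ depends only on a bound for $\|(u_0,F_0-I_N,\nabla m_0)\|_{H^s}+\|\nabla\theta_0\|_{H^{s-1}}+\|\theta_0\|_\infty$. The solution satisfies $\theta\ge\theta_-$ and extends to a maximal interval $[0,T_*)$.
\end{theorem}

The initial temperature enters our result only through the number
\[
\Lambda=2+(1+\theta_+-\theta_-)\max_{[\theta_-,\theta_++1]}\big(|\nu'|+|\alpha'|+|\beta'|\big).
\]
Let $\gamma_0=\gamma_0(N,\underline\kappa,\overline\kappa)\in(0,1/2)$ be the De~Giorgi-Nash exponent of Lemma~\ref{L:Nash} below.

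\begin{theorem}\label{T:global}
Let $0<\gamma\le\gamma_0$. There is $K>0$, depending only on $N$, $\gamma$ and the constants in \eqref{bounds}, with the following property. If the data are admissible and
\begin{equation}\label{small}
\|(u_0,\nabla m_0)\|_{L_2\cap L_\infty}+\|F_0F_0^{\sT}-I_N\|_{L_2\cap C^\gamma}\le\eps\quad\text{for some }0<\eps\le\Lambda^{-2K},
\end{equation}
then $T_*=+\infty$. For all $t>0$,
\begin{gather}
\|(u,\nabla m)(t)\|_{L_2\cap L_\infty}+\rho(t)\|(\nabla u,\nabla^2m)(t)\|_\infty+\|FF^{\sT}(t)-I_N\|_{L_2\cap C^\gamma}\le\Lambda^K\eps,\label{stab}\\
\theta_-\le\theta(t)\le\theta_++\Lambda^{2K}\eps^2.\label{stab-theta}
\end{gather}
Moreover, $\|(u,\nabla m)(t)\|_{W^1_\infty}\to0$ as $t\to\infty$.
\end{theorem}

\begin{corollary}\label{C:energy}
For every $R>0$ there is $\eps_R>0$ such that $T_*=+\infty$ for all admissible data with
\[
\|\theta_0\|_\infty+\|(u_0,F_0-I_N,\nabla m_0)\|_{H^2}\le R,\qquad\|(u_0,F_0F_0^{\sT}-I_N,\nabla m_0)\|_{L_2}\le\eps_R .
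\]
\end{corollary}

If $\nu,\alpha,\beta$ are globally Lipschitz, then $\Lambda\le C(1+\theta_+-\theta_-)$. The next theorem shows that the stability threshold does decay like a power of this quantity.

\begin{theorem}\label{T:inflation}
Let $N\in\{2,3\}$. There are coefficients satisfying \eqref{bounds}, with bounded derivatives of every order, and a sequence of smooth admissible data with
\[
u_0=0,\qquad F_0=I_N,\qquad\theta_0-1\in H^s,\qquad\theta_+\to\infty,\qquad\|\nabla m_0\|_{H^s}\le\theta_+^{-1/40},
\]
such that for each of them either $T_*\le1$ or $\sup_{0<t<1}\|\nabla m(t)\|_\infty\ge\theta_+^{1/40}$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[]
\item[(i)] Corollary~\ref{C:energy} covers all data satisfying \eqref{SS-cond}, and so contains \cite[Theorem~2.2]{SS}. The condition $\gamma\le\gamma_0$ is no restriction on the data, since \eqref{small} becomes weaker as $\gamma$ decreases.
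\item[(ii)] Let $m$ and the coefficients be constant. Then the $(u,F)$-equations are those of \cite{AW}, and in both models the temperature solves a linear equation. Thus Corollary~\ref{C:energy} also answers the question in \cite[Remark~1.2]{AW}.
\item[(iii)] By \eqref{stab-theta}, the coefficients matter only on $[\theta_-,\theta_++1]$. After modifying them outside this interval, the theorem applies to all smooth positive laws on $(0,\infty)$, such as power or Arrhenius laws. In that case $K$ also depends on the interval.
\item[(iv)] In general $FF^{\sT}$ does not converge uniformly to $I_N$, because $\det F$ is constant along particle paths.
\item[(v)] We do not determine the best exponent in \eqref{small}. Theorem~\ref{T:inflation} disproves stability with a threshold independent of the temperature, but it does not decide whether those solutions blow up.
\end{itemize}
\end{remark}

\section{Equivalent formulation and preliminary inequalities}\label{S:prelim}

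In this section and the next, $(u,F,\theta,m)$ is the maximal solution, $0<T<T_*$, and $\gamma\in(0,\gamma_0]$ is fixed. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$, $\gamma$ and \eqref{bounds}. Put
\[
z=(u,\nabla m),\qquad\sB=FF^{\sT},\qquad\cA\zeta=\alpha(\theta)\zeta-\beta(\theta)\,m\times\zeta\quad(\zeta\in\bR^3),
\]
and let $z_0,\sB_0$ be the initial values. Since $-m\times(m\times\Delta m)=\Delta m+|\nabla m|^2m$, we have
\begin{equation}\label{sys2}
\left\{\begin{aligned}
\partial_tu+\nabla\pi&=\dv(\nu(\theta)Du+S_u),&S_u&:=\sB-I_N-u\otimes u-\nabla m\odot\nabla m,\\
\partial_tm&=\cA\Delta m+S_m,&S_m&:=\alpha(\theta)|\nabla m|^2m-u\cdot\nabla m,\\
\partial_t\theta+u\cdot\nabla\theta&=\dv(\kappa(\theta)\nabla\theta)+f,&f&:=\nu(\theta)|\nabla u|^2+\alpha(\theta)|m\times\Delta m|^2 .
\end{aligned}\right.
\end{equation}
Note that $\cA\zeta\cdot\zeta\ge\underline\alpha|\zeta|^2$ and $0\le f\le C|\nabla z|^2$.

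As $u\in L_2((0,T);H^3)$, its flow $X(t,\cdot)$ consists of volume-preserving $C^1$-diffeomorphisms. The displacement $\psi(t,x)=x-X^{-1}(t,x)$ solves $\partial_t\psi+u\cdot\nabla\psi=u$ with $\psi(0)=0$. Hence $\psi\in C(J_T;H^3)$, by the theory of transport equations \cite[Theorem~3.19]{BCD}. Its gradient $G=D\psi\in C(J_T;H^2)$ satisfies
\begin{equation}\label{eq-G}
\partial_tG+u\cdot\nabla G=Du-G\,Du,\qquad G(0)=0,\qquad\det(I_N-G)=1 .
\end{equation}
It follows that $(I_N-G)F$ is constant along particle paths. Therefore
\begin{equation}\label{Cauchy}
\sB=(I_N-G)^{-1}(\sB_0\circ X^{-1})(I_N-G)^{-\sT}.
\end{equation}
Unlike the variable $F^{-1}-I_N$ of \cite{CZ06,SS}, the matrix $G$ is a gradient for every $F_0$.

\medskip
Let $P_j$, $j\in\mathbb Z$, be the homogeneous Littlewood-Paley blocks. For $g\in L_2$ and $0<a<1$ we have \cite[Chapter~2]{BCD}
\begin{equation}\label{LP}
[g]_a\simeq\sup_j2^{ja}\|P_jg\|_\infty,\qquad[\nabla g]_a\simeq\sup_j2^{j(1+a)}\|P_jg\|_\infty .
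\end{equation}
We also use the singular Gronwall inequality \cite[Section~7.1]{Henry}. It says that if $a,b\in[0,1)$ and $h\ge0$ is integrable on $(0,T)$, then
\begin{equation}\label{Gronwall}
h(t)\le At^{-a}+A\int_0^t(t-t')^{-b}h(t')\,dt'\ \text{ on }(0,T]\quad\Longrightarrow\quad h(t)\le C(A,a,b,T)\,t^{-a},
\end{equation}
with a constant that is nondecreasing in $T$.

\begin{lemma}\label{L:kernel}
Let $\mathsf a(t)$ be a continuous real square matrix with $|\mathsf a|\le C$ and $\mathsf a\zeta\cdot\zeta\ge c|\zeta|^2$. Let $E(t,t')$, $t\ge t'$, be the evolution operator of $\partial_t-\mathsf a(t)\Delta$. Let $M$ be a Fourier multiplier whose symbol is smooth away from the origin and homogeneous of degree $l$. Then, for $x\in\bR^N$ and $0\le a\le1/2$,
\[
|E(t,t')MP_jg(x)|\le C_M2^{j(l-a)}e^{-c4^j(t-t')}\sup_{y\ne x}\frac{|g(y)-g(x)|}{|y-x|^a}.
\]
The same holds for the scalar operator $\partial_t-\mathsf a(t):\nabla^2$.
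\end{lemma}

\begin{proof}
The symbol of $E(t,t')$ is $e(t,t',|\xi|^2)$, where $\partial_te=-\lambda\mathsf a(t)e$ and $e(t',t',\lambda)=I$. Coercivity and variation of constants give $|\partial_\lambda^ke|\le C_k(t-t')^ke^{-c\lambda(t-t')}$. After the substitution $\xi\to2^j\xi$, the symbol of $E(t,t')MP_j$ is supported in a fixed annulus, and its derivatives of order $k$ are bounded by $C_k2^{jl}e^{-c4^j(t-t')}$. For the scalar operator this follows from the explicit symbol. Hence the kernel has mean zero and is bounded by $C2^{j(N+l)}e^{-c4^j(t-t')}(1+2^j|y|)^{-N-1}$. Integrate it against $g(x-y)-g(x)$.
\end{proof}

The next lemma contains a Schauder estimate in the space variable alone, of the kind introduced by Brandt \cite{Brandt}. Define
\[
\cN(T)=\sup_{0<t\le T}\Big(\|z\|_\infty+\rho\|\nabla z\|_\infty+\rho^{1+\gamma}[\nabla z]_\gamma+\|G\|_{C^\gamma}\Big).
\]

\begin{lemma}\label{L:Schauder}
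\begin{itemize}
\item[]
\item[{\em(i)}] Let $0<a\le1/2$ and $R_a=([\nu(\theta)]_a+[\cA]_a)\|\nabla z\|_\infty+[S_u]_a+[S_m]_a$. For $0\le t_0<t<T_*$,
\[
[\nabla z(t)]_a\le C_a(t-t_0)^{-\frac{1+a}2}\|z(t_0)\|_\infty+C_a\sup_{(t_0,t)}R_a .
\]
\item[{\em(ii)}] $\cN$ is finite and continuous on $(0,T_*)$, and $\cN(0+)=\|z_0\|_\infty$. Moreover, $t^{1/4}\|\nabla z(t)\|_\infty$ is bounded on $(0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $x$, and let $\nu_x(t)$ and $\cA_x(t)$ be the values of $\nu(\theta)$ and $\cA$ at $(t,x)$. By \eqref{sys2},
\begin{align*}
(\partial_t-\nu_x\Delta)u&=\PH\dv\big[(\nu(\theta)-\nu_x)Du+S_u\big],\\
(\partial_t-\cA_x\Delta)\partial_km&=\partial_k\big[(\cA-\cA_x)\Delta m+S_m\big].
\end{align*}
Apply $P_j$ and evaluate Duhamel's formula at the same point $x$. Since $x$ is arbitrary, Lemma~\ref{L:kernel} gives
\begin{equation}\label{block}
\|P_jz(t)\|_\infty\le Ce^{-c4^j(t-t_0)}\min\{\|z(t_0)\|_\infty,2^{-ja}[z(t_0)]_a\}+C2^{j(1-a)}\int_{t_0}^te^{-c4^j(t-t')}R_a\,dt'.
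\end{equation}
Multiply by $2^{j(1+a)}$ and use \eqref{LP}.

(ii) Here constants may depend on $T$ and on the solution. The functions $z,\theta,m,\sB$ are bounded in $C^{1/2}$ on $J_T$, and $h=\|\nabla z\|_\infty\in L_2(0,T)$. Thus $R_{1/2}\le C(1+h)$. Take $a=1/2$ and $t_0=0$ in \eqref{block}, multiply by $2^j$ and sum over $j\ge0$. The blocks with $j<0$ contribute at most $C\|z\|_\infty$ to $h$, so
\[
h(t)\le Ct^{-1/4}+C\int_0^t(t-t')^{-3/4}h(t')\,dt'.
\]
By \eqref{Gronwall}, $h\le Ct^{-1/4}$. Part (i) with $t_0=t/2$ then gives $[\nabla z]_{1/2}\le Ct^{-3/4}$, and interpolation gives $t^{(1+\gamma)/2}[\nabla z]_\gamma\le Ct^{1/4-\gamma/2}$. This tends to zero with $t$, because $\gamma<1/2$. Finally, $z$ is continuous in $L_\infty$ and locally bounded in $C^{3/2}$ for $t>0$, hence continuous in $C^{1+\gamma}$. Since $G\in C(J_T;C^{1/2})$ and $G(0)=0$, the assertions follow.
\end{proof}

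For the temperature we need two classical results, see \cite{Aronson} and \cite[Theorem~III.10.1]{LSU}.

\begin{lemma}\label{L:Nash}
Let $L=\partial_t+v\cdot\nabla-\dv(k\nabla\,\cdot\,)$ have measurable coefficients, with $|v|\le1$, $k$ symmetric and $\underline\kappa I_N\le k\le\overline\kappa I_N$. There are $C$ and $\gamma_0\in(0,1/2)$, depending only on $N,\underline\kappa,\overline\kappa$, such that the following hold.
\begin{itemize}
\item[{\em(i)}] $L$ has a fundamental solution $\Gamma(t,x;t',y)\ge0$ which satisfies the Chapman-Kolmogorov identity, $\int\Gamma\,dy=1$, and
\[
\Gamma\le C(t-t')^{-N/2}\exp\Big(-\frac{|x-y|^2}{C(t-t')}\Big)\qquad\text{for }0<t-t'\le1 .
\]
Bounded weak solutions of the Cauchy problem with source in $L_q((0,T);L_\infty)$, $q>1$, are given by Duhamel's formula.
\item[{\em(ii)}] If $\vartheta$ is a weak solution of $L\vartheta=g$ in $(-1/2,0]\times B_1(0)$ with $|\vartheta|,|g|\le1$, then
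\[
|\vartheta(t,x)-\vartheta(t',x')|\le C(|x-x'|+|t-t'|^{1/2})^{\gamma_0}\quad\text{on }(-1/4,0]\times B_{1/2}(0).
\]
\end{itemize}
\end{lemma}

\section{Global Existence}\label{S:global}

We prove Theorem~\ref{T:global} by a continuity argument. In Sections~\ref{SS:energy}--\ref{SS:G} we assume that the left-hand side of \eqref{small} is at most $\eps$, and that
\begin{equation}\label{boot}
\cN(T)\le\delta,\qquad\eps=\eta\delta,\qquad0<\delta\le\eta\le\eta_0 .
\end{equation}
Here $\eta_0\le1/2$ is a small constant depending only on $N$, $\gamma$ and \eqref{bounds}. The aim is the bound $\cN(T)\le C\Lambda\eta^c\delta$. All estimates are for $0<t\le T$.

Under \eqref{boot}, $X^{-1}(t,\cdot)$ has Lipschitz constant at most $2$. Expanding \eqref{Cauchy} in the Banach algebra $C^\gamma$, and expanding $\det(I_N-G)=1$, we find
\begin{equation}\label{expand}
\sB=I_N+G+G^{\sT}+Q,\qquad\|Q\|_{C^\gamma}+\|\tr G\|_{C^\gamma}\le C(\eps+\delta^2)\le C\eta\delta .
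\end{equation}

\subsection{Basic energy estimate}\label{SS:energy}

\begin{lemma}\label{L:energy}
It holds that
\[
\|z(t)\|_{L_2}^2+\|G(t)\|_{L_2}^2+\|\sB(t)-I_N\|_{L_2}^2+\int_0^t\!\!\int_{\bR^N}f\le C\eps^2 .
\]
\end{lemma}

\begin{proof}
Test \eqref{sys2}$_1$ with $u$ and \eqref{sys2}$_2$ with $-\Delta m$. The magnetic stress cancels against the transport term of $m$, which leaves
\[
\frac12\frac d{dt}\|z\|_{L_2}^2+\int f=-\int(\sB-I_N):Du .
\]
Since $\tr Du=0$, we have $2(\sB-I_N):Du=(\partial_t+u\cdot\nabla)|F|^2$. Let $Y=X-\mathrm{id}=\psi\circ X$, so that $F\circ X=(I_N+DY)F_0$. Integration along particle paths gives
\[
\int_0^t\!\!\int(\sB-I_N):Du=\int\Big(\frac12|DY\,F_0|^2+DY:(\sB_0-I_N)+\tr DY\Big).
\]
Because $\det(I_N+DY)=1$, the function $-\tr DY$ is the sum of the principal minors of $DY$ of order at least two. Such minors have integral zero for test functions. By density this remains true for $Y\in W^1_2\cap W^1_3$. Hence
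\[
\frac12\|z(t)\|_{L_2}^2+\frac12\|DY\,F_0\|_{L_2}^2+\int_0^t\!\!\int f=\frac12\|z_0\|_{L_2}^2-\int DY:(\sB_0-I_N).
\]
As $\sB_0\ge\frac12I_N$, Young's inequality gives the asserted bounds for $z$ and $f$, together with $\|DY\|_{L_2}\le C\eps$. The bounds for $G$ and $\sB$ follow from $G\circ X=(I_N-G\circ X)DY$ and \eqref{Cauchy}.
\end{proof}

With $a_1=2\gamma/(N+2\gamma)$, interpolation gives $\|G\|_\infty\le C\|G\|_{L_2}^{a_1}[G]_\gamma^{1-a_1}\le C\eta^{a_1}\delta$. By \eqref{expand},
\begin{equation}\label{mu}
\mu:=\eps+\sup_{J_T}\|(S_u,S_m)\|_\infty\le C\eta^{a_1}\delta .
\end{equation}

\subsection{Estimates of the $u$- and $m$-equations}

The next estimate uses no continuity of the coefficients.

\begin{lemma}\label{L:local}
If $0<r^2\le\min\{1,T\}$ and $x\in\bR^N$, then
\[
\int_{B_r(x)}|z(r^2)|^2+\int_0^{r^2}\!\!\int_{B_r(x)}|\nabla z|^2\le C\mu^2r^N .
\]
\end{lemma}

\begin{proof}
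For $t\le r^2$ put
\[
e(t)=\sup_x\int_{B_r(x)}|z(t)|^2,\qquad d(t)=\sup_x\int_0^t\!\!\int_{B_r(x)}|\nabla z|^2 .
\]
Both are finite. We may take $\pi=\Delta^{-1}\dv\dv\Sigma$, where $\Sigma=\nu(\theta)Du+S_u$. Fix $x$ and write $\pi=\pi_1+\pi_2$, where $\pi_1$ is generated by the restriction of $\Sigma$ to $B_{4r}(x)$. Then $\|\pi_1\|_{L_2}\le C\|\Sigma\|_{L_2(B_{4r}(x))}$. With $\bar\pi(t)=\pi_2(t,x)$, we have on $B_{2r}(x)$
\[
|\pi_2-\bar\pi|\le Cr\int_{|y-x|>4r}|y-x|^{-N-1}|\Sigma|\,dy .
\]
The balls $B_r(x+rk)$, $k\in\mathbb Z^N$, cover $\bR^N$. Therefore
\[
\|\pi-\bar\pi\|_{L_2(B_{2r}(x))}\le C\sum_k(1+|k|)^{-N-1}\|\Sigma\|_{L_2(B_r(x+rk))},
\]
and Minkowski's inequality gives
\begin{equation}\label{pressure}
\int_0^t\!\!\int_{B_{2r}(x)}|\pi-\bar\pi|^2\le C\big(d(t)+\mu^2r^N\big).
\end{equation}

Let $\phi$ be a cut-off function supported in $B_{2r}(x)$, with $\phi=1$ on $B_r(x)$ and $|\nabla\phi|\le C/r$. Test \eqref{sys2}$_1$ with $\phi^2u$, and the gradient of \eqref{sys2}$_2$ with $\phi^2\nabla m$. This yields
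\[
\frac12\frac d{dt}\int\phi^2|z|^2+\int\phi^2\big(\underline\nu|\nabla u|^2+\underline\alpha|\Delta m|^2\big)\le C\int_{B_{2r}(x)}\Big(\mu|\nabla z|+\frac{|z|}r\big(|\nabla z|+\mu+|\pi-\bar\pi|\big)\Big).
\]
Two integrations by parts show that
\[
\int\phi^2|\nabla^2m|^2\le\int\phi^2|\Delta m|^2+\frac Cr\int_{B_{2r}(x)}|\nabla z||z| .
\]
Integrate in time, use \eqref{pressure}, and take the supremum over $x$. We obtain
\[
e(t)+d(t)\le C\big(d(t)+\mu^2r^N\big)^{1/2}\Big(\mu^2r^N+r^{-2}\int_0^te\Big)^{1/2}.
\]
Hence $e(t)+d(t)\le C\mu^2r^N+Cr^{-2}\int_0^te$. Gronwall's inequality on $[0,r^2]$ completes the proof.
\end{proof}

Consider $g(y)=z(t,x+\rho(t)y)$ on the unit ball. Its $L_2$-norm is at most $C\mu$, by Lemma~\ref{L:local} if $t\le1$ and by Lemma~\ref{L:energy} if $t>1$. Its $C^{1+\gamma}$-norm is at most $\delta$. We use \eqref{mu} and the interpolation inequality
\[
\|g\|_{C^1}\le C\|g\|_{L_2}^{a_2}\|g\|_{C^{1+\gamma}}^{1-a_2},\qquad a_2=\frac{\gamma}{1+\gamma+N/2}.
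\]
With $\omega=a_1a_2\in(0,1)$, they give
\begin{equation}\label{lower}
\|z\|_\infty+\rho^\gamma[z]_\gamma+\rho\|\nabla z\|_\infty\le C\eta^\omega\delta .
\end{equation}

\subsection{Estimates of the $\theta$-equation}

\begin{lemma}\label{L:theta}
It holds that $\theta_-\le\theta\le\theta_++C\delta^2\le\theta_++1$. For $0\le t'\le t$ and $x,x'\in\bR^N$,
\begin{equation}\label{Holder}
|\theta(t,x)-\theta(t',x')|\le C(1+\theta_+-\theta_-)\Big(\frac{|x-x'|+|t-t'|^{1/2}}{\rho(t)}\Big)^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:Nash} with $v=u$ and $k=\kappa(\theta)$. By Lemma~\ref{L:Schauder}(ii), $f\in L_q((0,T);L_\infty)$ for $q<2$. Thus
\[
\theta(t,x)\le\theta_++\int_0^t\!\!\int\Gamma(t,x;t',y)f(t',y)\,dy\,dt'.
\]
Split the time integral at $t_0=t-\rho(t)^2/2$. On $(t_0,t)$ we have $f\le C\delta^2\rho(t)^{-2}$, so this part is at most $C\delta^2$. If $t\le1$, the Gaussian bound and Lemma~\ref{L:local} with $r=\sqrt t$ show that the part over $(0,t_0)$ is at most
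\[
Cr^{-N}\sum_{k\in\mathbb Z^N}e^{-c|k|^2}\int_0^{r^2}\!\!\int_{B_r(x+rk)}|\nabla z|^2\le C\mu^2\le C\delta^2 .
\]
If $t>1$, the Chapman-Kolmogorov identity at time $t'+1/2$ gives $\Gamma\le C$ for $t'<t_0$. The part over $(0,t_0)$ is then at most $C\eps^2$, by Lemma~\ref{L:energy}. This proves the first assertion, if $\eta_0$ is small.

Now rescale $(t_0,t]\times B_{\rho(t)}(x)$ to $(-1/2,0]\times B_1(0)$. The function $(\theta-\theta_-)/(1+\theta_+-\theta_-)$ takes values in $[0,1]$. Its rescaled drift is at most $1$, and its rescaled source is at most $C\delta^2\le1$. Lemma~\ref{L:Nash}(ii) gives \eqref{Holder} when the quotient in parentheses is less than $1/2$. Otherwise \eqref{Holder} follows from the first assertion.
\end{proof}

Since $|m|=1$ and $|\nabla m|\le1$, we have $[m]_\gamma\le C$. Lemma~\ref{L:theta}, \eqref{expand} and \eqref{lower} therefore imply
\begin{equation}\label{errors}
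\big([\nu(\theta)]_\gamma+[\cA]_\gamma\big)\|\nabla z\|_\infty+[S_u-G-G^{\sT}]_\gamma+[S_m]_\gamma+[\tr G]_\gamma\le C\Lambda\eta^\omega\delta\,\rho^{-1-\gamma}.
\end{equation}

\subsection{Estimates of the $G$-equation}\label{SS:G}

\begin{lemma}\label{L:G}
It holds that $\|G(t)\|_{C^\gamma}\le C\Lambda\eta^{\omega\gamma/8}\delta$.
\end{lemma}

\begin{proof}
We know that $\|G\|_\infty\le C\eta^\omega\delta$. By \eqref{LP}, it remains to bound $2^{j\gamma}\|P_jG\|_\infty$ for $j\ge1$. Fix a particle path $x(t)=X(t,y)$. Evaluating all right-hand sides at $(t,x(t))$, define
\[
g(t)=2^{j\gamma}P_jG,\qquad U(t)=2^{j\gamma}P_jDu,\qquad V(t)=2^{j\gamma}P_jD\Delta^{-1}u,\qquad n(t)=\nu(\theta).
\]
By \eqref{boot} and \eqref{lower},
\begin{equation}\label{UV}
|U|\le C\delta\rho^{-1-\gamma},\qquad|V|\le C2^{j(\gamma-1)}\|u\|_\infty\le C\eta^\omega\delta .
\end{equation}

\emph{Step 1: the transport equation.}
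Let $K_j$ be the kernel of $P_j$. Since $\dv u=0$,
\[
\big(u\cdot\nabla P_jG-P_j(u\cdot\nabla G)\big)(x)=\int\nabla K_j(x-x')\cdot\big(u(x)-u(x')\big)\big(G(x')-G(x)\big)\,dx'.
\]
This is bounded by $C2^{-j\gamma}\|\nabla u\|_\infty[G]_\gamma$. Also $[G\,Du]_\gamma\le C\delta^2\rho^{-1-\gamma}$. Hence \eqref{eq-G} gives
\begin{equation}\label{ode1}
|g'-U|\le C\delta^2\rho^{-1-\gamma}.
\end{equation}
Put $\tau=\eta^{\omega/4}<1$. Since $g(0)=0$, we conclude from \eqref{UV} and \eqref{ode1} that
\begin{equation}\label{short}
|g(t)|\le C\delta\tau^{(1-\gamma)/2}\le C\delta\tau^{\gamma/2}\qquad\text{for }t\le\tau .
\end{equation}

\emph{Step 2: the momentum equation.}
The multiplier $\cQ=D\Delta^{-1}\PH\dv$ has degree zero. As $\dv u=0$ and $G=D\psi$,
\[
\cQ Du=Du,\qquad\cQ G^{\sT}=0,\qquad\cQ G=D\PH\psi=G-\nabla^2\Delta^{-1}\tr G .
\]
Applying $P_jD\Delta^{-1}\PH$ to \eqref{sys2}$_1$ thus gives
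\[
\partial_tP_jD\Delta^{-1}u=nP_jDu+P_jG-P_j\nabla^2\Delta^{-1}\tr G+P_j\cQ\big[(\nu(\theta)-n)Du+S_u-G-G^{\sT}\big].
\]
The factor $\nu(\theta)-n$ vanishes at $x(t)$. At that point the last two terms are therefore controlled by \eqref{errors} and Lemma~\ref{L:kernel} with $t=t'$. The same lemma gives $|u\cdot\nabla P_jD\Delta^{-1}u|\le C2^{-j\gamma}\|u\|_\infty[u]_\gamma$. Consequently,
\begin{equation}\label{ode2}
|V'-nU-g|\le C\Lambda\eta^\omega\delta\rho^{-1-\gamma}.
\end{equation}

\emph{Step 3: damping.}
We have no bound for $n'$, so for $t\ge\tau$ we replace $n$ by its mean value $\bar n(t)$ over $[t-\tau^2,t]$. Then $\underline\nu\le\bar n\le\overline\nu$ and $|\bar n'|\le C\tau^{-2}$. Since $|u|\le1$ and $\rho(t)\ge\tau^{1/2}$, \eqref{Holder} yields $|n-\bar n|\le C\Lambda\tau^{\gamma/2}$. Combining \eqref{UV}, \eqref{ode1} and \eqref{ode2}, we get
\[
\bar ng'+g=V'+e,\qquad|e|\le C\Lambda\tau^{\gamma/2}\delta\rho^{-1-\gamma}.
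\]
The function $\tilde g=g-V/\bar n$ then satisfies
\[
\tilde g'+\frac{\tilde g}{\bar n}=\frac e{\bar n}+\frac{\bar n'-1}{\bar n^2}\,V .
\]
The last term is at most $C\tau^{-2}\eta^\omega\delta=C\tau^2\delta$. Moreover,
\[
\sup_{t>0}\int_0^te^{-(t-t')/\overline\nu}\rho(t')^{-1-\gamma}\,dt'\le C .
\]
Integrating from $\tau$, and using \eqref{UV} and \eqref{short}, we obtain $|g(t)|\le C\Lambda\tau^{\gamma/2}\delta$ for all $t\le T$. Every point lies on a particle path, and $\tau^{\gamma/2}=\eta^{\omega\gamma/8}$. The lemma follows.
\end{proof}

We now apply Lemma~\ref{L:Schauder}(i) with $a=\gamma$ and $t_0=t-\rho(t)^2/2$. By \eqref{lower}, \eqref{errors} and Lemma~\ref{L:G}, it gives $\rho^{1+\gamma}[\nabla z]_\gamma\le C\Lambda\eta^{\omega\gamma/8}\delta$. Altogether, \eqref{boot} implies
\begin{equation}\label{improved}
\cN(T)\le C_0\Lambda\eta^{\omega\gamma/8}\delta ,
\end{equation}
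where $C_0$ depends only on $N$, $\gamma$ and \eqref{bounds}.

\subsection{Control of higher order norms}

\begin{proof}[Proof of Theorem~\ref{T:global}]
\emph{Step 1: uniform bounds.}
Since $\Lambda\ge2$, there is $K_0$, independent of $\Lambda$, such that $\eta=\Lambda^{-K_0}$ satisfies
\[
\eta\le\eta_0,\qquad C_0\Lambda\eta^{\omega\gamma/8}\le\tfrac12 .
\]
Let $K\ge K_0$ and $\delta=\eps/\eta$. Then $\delta\le\eta$ by \eqref{small}. By Lemma~\ref{L:Schauder}(ii), $\cN$ is continuous and $\cN(0+)\le\delta/2$. By \eqref{improved}, $\cN(T)\le\delta$ implies $\cN(T)\le\delta/2$. Hence \eqref{boot} holds for every $T<T_*$.

Lemma~\ref{L:energy} and \eqref{expand} now bound the left-hand side of \eqref{stab} by $C\Lambda^{K_0}\eps$, and Lemma~\ref{L:theta} gives $\theta\le\theta_++C\Lambda^{2K_0}\eps^2$. Choosing $K$ with $2^{K-K_0}\ge C$, we obtain \eqref{stab} and \eqref{stab-theta} on $(0,T_*)$.

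\emph{Step 2: the temperature gradient.}
Suppose that $T_*<\infty$. In this step and the next, constants may depend on the data, the coefficients, $s$ and $T_*$. Let $t_0=T_*/4$. On $[t_0,T_*)$, the functions $z,\nabla z,F,f$ are bounded, and $\kappa(\theta)$ and $\theta u$ are bounded in $C^\gamma$. With $\kappa_x(t)=\kappa(\theta(t,x))$ we have
\[
\partial_t\theta-\kappa_x:\nabla^2\theta=\dv\big[(\kappa(\theta)-\kappa_x)\nabla\theta-\theta u\big]+f .
\]
We apply Lemma~\ref{L:kernel} as in \eqref{block}, multiply by $2^j$ and sum over $j\ge0$. The low frequencies of $\nabla\theta$ are bounded by $C\|\theta\|_\infty$. For the locally integrable function $h=\|\nabla\theta\|_\infty$ this gives
\[
h(t)\le C(t-t_0)^{-1/2}+C\int_{t_0}^t(t-t')^{\frac\gamma2-1}h(t')\,dt'.
\]
By \eqref{Gronwall}, $\nabla\theta$ is bounded on $[T_*/2,T_*)$.

\emph{Step 3: the $H^s$-norms.}
Let $H=F-I_N$ and
\[
\cE=\|(u,H,\nabla m)\|_{H^s}^2+\|\nabla\theta\|_{H^{s-1}}^2,\qquad\cD=\|(\nabla u,\Delta m)\|_{H^s}^2+\|\nabla^2\theta\|_{H^{s-1}}^2 .
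\]
We use the Moser inequalities \cite[Chapter~13, Section~3]{Taylor}:
\begin{align*}
\|\partial^{\sigma_1}g_1\,\partial^{\sigma_2}g_2\|_{L_2}&\le C\big(\|g_1\|_\infty\|\nabla^kg_2\|_{L_2}+\|g_2\|_\infty\|\nabla^kg_1\|_{L_2}\big),&&k=|\sigma_1|+|\sigma_2|,\\
\|\nabla^k\Phi(g)\|_{L_2}&\le C(\Phi,\|g\|_\infty)\|\nabla^kg\|_{L_2},&&k\ge1,\ \Phi\text{ smooth}.
\end{align*}
Let $|\sigma|\le s$. The commutator $[\partial^\sigma,\nu(\theta)]\nabla u$ is a sum of terms $\partial^{\sigma_1}\nabla\nu(\theta)\,\partial^{\sigma_2}\nabla u$ with $|\sigma_1|+|\sigma_2|=|\sigma|-1$. The commutators with $\kappa(\theta)$ and $\cA$ have the same form. On $[T_*/2,T_*)$ the functions $z,\nabla z,H,\theta,\nabla\theta$ are bounded, so
\begin{gather*}
\|[\partial^\sigma,\nu(\theta)]\nabla u\|_{L_2}+\|[\partial^\sigma,\kappa(\theta)]\nabla\theta\|_{L_2}+\|[\partial^\sigma,\cA]\Delta m\|_{L_2}\le C\cE^{1/2},\\
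\|(S_u,S_m)\|_{H^s}+\|f-u\cdot\nabla\theta\|_{H^{s-1}}\le C\cE^{1/2}.
\end{gather*}
Both $\partial^\sigma(Du\,H)$ and $[\partial^\sigma,u\cdot\nabla]H$ are sums of terms $\partial^{\sigma_1}\nabla u\,\partial^{\sigma_2}H$ with $|\sigma_1|+|\sigma_2|=|\sigma|$. Hence
\[
\|(\partial_t+u\cdot\nabla)\partial^\sigma H\|_{L_2}\le C(\cE^{1/2}+\cD^{1/2}).
\]
Apply $\partial^\sigma$ to the equations for $u,H,m,\theta$, and test with $\partial^\sigma u$, $\partial^\sigma H$, $-\partial^\sigma\Delta m$ and $\partial^\sigma\theta$, respectively. For $\theta$ we use only $|\sigma|\ge1$, and we move one derivative from $f-u\cdot\nabla\theta$ onto the test function. The estimates above give
\[
\frac d{dt}\cE+c\cD\le C\cE^{1/2}(\cE^{1/2}+\cD^{1/2}).
\]
Thus $\cE$ is bounded on $[T_*/2,T_*)$. Since $\theta_-\le\theta\le\theta_++1$, Theorem~\ref{T:local} continues the solution beyond $T_*$. This is a contradiction, so $T_*=+\infty$.

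\emph{Step 4: decay.}
We have $|\Delta m|^2=|m\times\Delta m|^2+|\nabla m|^4$ and
\[
\|\nabla m\|_{L_4}^4\le C\|\nabla m\|_{L_N}^2\|\Delta m\|_{L_2}^2\le C\delta^2\|\Delta m\|_{L_2}^2 .
\]
For small $\eta_0$, Lemma~\ref{L:energy} therefore gives $\nabla z\in L_2(\bR_+;L_2)$. By Bernstein's inequality, $t\mapsto\|P_jz(t)\|_\infty$ is square integrable for each $j$. By \eqref{sys2} and \eqref{stab} it is also Lipschitz on $[1,\infty)$, so it tends to zero. For $t\ge1$,
\[
(1+2^j)\|P_jz(t)\|_\infty\le C\min\{2^{jN/2},2^{-j\gamma}\}.
\]
Dominated convergence in the sum over $j$ gives $\|z(t)\|_{W^1_\infty}\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:energy}]
Both $\Lambda$ and $\|\sB_0-I_N\|_{H^2}$ are bounded in terms of $R$. Moreover, $\|g\|_{C^\gamma}\le C\|g\|_{L_2}^{1-a}\|g\|_{H^2}^a$ with $a=(N+2\gamma)/4<1$. Hence \eqref{small} holds if $\eps_R$ is small.
\end{proof}

\section{Norm inflation at large temperature}\label{S:inflation}

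To prove Theorem~\ref{T:inflation}, we let a hot spot cool through a temperature at which $\alpha$ changes sharply. The magnetization then diffuses slowly in a ball of radius about $\sqrt{1-t}$ and quickly outside it, and its gradient concentrates as the ball shrinks. Non-Lipschitz self-similar solutions of nondivergence equations are known from Caffarelli-Stefanelli \cite{CS} and Silvestre \cite{Sil}. Here the coefficient is produced by the solution itself, and the released heat acts back on it. We argue by duality, so that an $L_1$-bound for this heat suffices.

\begin{lemma}\label{L:weight}
Let $b=N-\frac32$ and $\cL w=y\cdot\nabla w+bw$. There are $R>2$, $0<\alpha_0<\alpha_1$ and $0\le w\in C^2_c(B_R(0))$ with $w(0)>0$, such that $a\Delta w(y)+\frac12\cL w(y)\ge0$ in each of the three cases
\[
|y|\le\tfrac12,\ a=\alpha_0;\qquad\quad\tfrac12\le|y|\le2,\ a\ge0;\qquad\quad|y|\ge2,\ a=\alpha_1 .
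\]
\end{lemma}

The proof is given in the Appendix.

\begin{proof}[Proof of Theorem~\ref{T:inflation}]
\emph{Step 1: coefficients and data.}
Take $\nu=1$, $\beta=0$ and $\kappa=\frac1{2N}I_N$. Let $c_0=e^{-NR^2/2}$ and $\lambda_k=(10/c_0)^k$ for $k\ge1$. Choose a smooth $\alpha:\bR\to[\alpha_0,\alpha_1]$ with
\begin{equation}\label{alpha}
\alpha=\alpha_1\ \text{ on }[c_0\lambda_k,\lambda_k],\qquad\alpha=\alpha_0\ \text{ on }[\lambda_k+1,4\lambda_k+1].
\end{equation}
These intervals are at least one unit apart, so all derivatives of $\alpha$ can be taken bounded. Below, $\lambda=\lambda_k$ with $k$ large, and constants are independent of $k$.

The function
\[
\sH(t,x)=\Big(\frac2{1+t}\Big)^{N/2}\exp\Big(-\frac{N|x|^2}{2(1+t)}\Big)
\]
solves $\partial_t\sH=\frac1{2N}\Delta\sH$. Let $0\le\zeta\in C_c^\infty(B_1(0))$ be radial with $\zeta(0)>0$, and let $\Phi$ be its Newtonian potential, so that $\Delta\Phi=\zeta$. Let $\chi\in C_c^\infty(B_2(0))$ be radial and equal to $1$ on $B_1(0)$. We set $u_0=0$, $F_0=I_N$ and
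\[
\theta_0=1+\lambda\sH(0,\cdot),\qquad m_0=(\cos\varphi_0,\sin\varphi_0,0),\qquad\varphi_0=\lambda^{-1/32}\chi(\cdot/\lambda)\Phi .
\]
Then $\lambda\le\theta_+\le4\lambda$, and
\[
\|\nabla m_0\|_{H^s}\le C\lambda^{-1/32}\log\lambda\le\theta_+^{-1/40}.
\]
Assume from now on that $T_*>1$.

\emph{Step 2: reduction by symmetry.}
By uniqueness, the solution inherits the $O(N)$-symmetry of the data. Since $\beta=0$, it also inherits the symmetry $m_3\mapsto-m_3$. A continuous, divergence-free, $O(N)$-equivariant vector field vanishes. Hence $u=0$, $F=I_N$ and $m=(\cos\varphi,\sin\varphi,0)$. With $d=\Delta\varphi$, the system becomes
\[
\partial_t\varphi=\alpha(\theta)d,\qquad\partial_t\theta-\tfrac1{2N}\Delta\theta=\alpha(\theta)d^2 .
\]
In particular $\partial_td=\Delta(\alpha(\theta)d)$ in $L_2((0,1)\times\bR^N)$. The energy identity and Duhamel's formula give, for $t\le1$,
\begin{equation}\label{heat}
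\int_0^1\!\!\int\alpha(\theta)d^2\le\frac12\|\nabla\varphi_0\|_{L_2}^2\le1,\qquad\theta=1+\lambda\sH+h,\quad h\ge0,\quad\|h(t)\|_{L_1}\le1 .
\end{equation}
Let $d_-=\max\{-d,0\}$. Kato's inequality, applied to $\alpha(\theta)d$, shows that $\partial_td_-\le\Delta(\alpha(\theta)d_-)$ in distributions. Test this with $\varrho=\exp(-\sqrt{1+|x|^2})$, which satisfies $|\Delta\varrho|\le C\varrho$. Since $d_-(0)$ is uniformly bounded and vanishes on $B_\lambda(0)$, Gronwall's inequality gives
\begin{equation}\label{negative}
\int_{B_R(0)}d_-(t)\le Ce^{-\lambda/2},\qquad t\le1 .
\end{equation}

\emph{Step 3: location of the slow region.}
Write $\tau=1-t$ and $y=x/\sqrt\tau$, and let $0\le t\le t_*:=1-\lambda^{-1/4}$. With $q=\tau/(1+t)\in[\tau/2,\tau]$ we have
\[
\log\sH=\frac N2\big(\log(1+q)-q|y|^2\big).
\]
Since $q/2\le\log(1+q)\le q$, it follows that
\[
1\le\sH\le3\quad\text{for }|y|\le\tfrac12,\qquad\quad c_0\le\sH\le1-\tfrac\tau2\quad\text{for }2\le|y|\le R .
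\]
By \eqref{heat}, the set $\Omega_t=\{h(t)>\lambda\tau/4\}$ has measure at most $4/(\lambda\tau)$. Note also that $\lambda\tau\ge4$. Outside $\Omega_t$, \eqref{alpha} therefore gives $\alpha(\theta)=\alpha_0$ for $|y|\le1/2$, and $\alpha(\theta)=\alpha_1$ for $2\le|y|\le R$.

\emph{Step 4: duality.}
Let $W(t,x)=\tau^{-b/2}w(y)$, and put
\[
\Psi=\partial_tW+\alpha(\theta)\Delta W=\tau^{-\frac b2-1}\big(\alpha(\theta)\Delta w+\tfrac12\cL w\big).
\]
This function is supported in $B_R(0)$ and satisfies $|\Psi|\le C\tau^{-7/4}$, since $b\le3/2$. By Step~3 and Lemma~\ref{L:weight}, $\Psi\ge0$ outside $\Omega_t$. Using \eqref{negative}, we get
\begin{align*}
\frac d{dt}\int W\Delta\varphi=\int\Psi\,\Delta\varphi&\ge-C\tau^{-7/4}\Big(\int_{\Omega_t}|d|+\int_{B_R(0)}d_-\Big)\\
&\ge-C\lambda^{-1/2}\tau^{-9/4}\|d(t)\|_{L_2}-C\tau^{-7/4}e^{-\lambda/2}.
\end{align*}
Integrate over $(0,t_*)$. By \eqref{heat} and the Cauchy-Schwarz inequality, the total loss is at most $C\lambda^{-1/2}(1-t_*)^{-7/4}=C\lambda^{-1/16}$. At $t=0$ we have $\int W\Delta\varphi=\lambda^{-1/32}\int\zeta w=c\lambda^{-1/32}$ with $c>0$. At $t=t_*$,
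\[
\int W\Delta\varphi=-\int\nabla W\cdot\nabla\varphi\le C(1-t_*)^{\frac{N-1-b}2}\|\nabla\varphi(t_*)\|_\infty=C\lambda^{-1/16}\|\nabla m(t_*)\|_\infty .
\]
Hence $\|\nabla m(t_*)\|_\infty\ge c\lambda^{1/32}-C\ge\theta_+^{1/40}$ for large $k$.
\end{proof}

\appendix
\section{Construction of the weight}

\begin{proof}[Proof of Lemma~\ref{L:weight}]
Let $p=N-\frac74=b-\frac14$ and $v(y)=(\frac1{64}+|y|^2)^{-p/6}$. Choose $\ell>0$ so small that $v>7\ell$ for $|y|\le2$, and put $w=(v-\ell)_+^3$. Then $w\in C_c^2(B_R(0))$ for some $R>2$, and $w(0)>0$. Since $3y\cdot\nabla v\ge-pv$ and $b\le3/2$,
\begin{equation}\label{A1}
\cL w\ge(v-\ell)^2\Big(\frac v4-b\ell\Big)>0\qquad\text{for }|y|\le2 .
\end{equation}
For $|y|\ge1/2$ we compute
\[
3v\big(v\Delta v+2|\nabla v|^2\big)=\Delta(v^3)=p\Big(\frac1{64}+|y|^2\Big)^{-\frac p2-2}\Big(\frac{|y|^2}4-\frac N{64}\Big)>0 .
\]
Further,
\[
\Delta w=3(v-\ell)_+\Big[\Big(1-\frac\ell v\Big)\big(v\Delta v+2|\nabla v|^2\big)+\frac\ell v\,2|\nabla v|^2\Big].
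\]
On the compact set $\{|y|\ge1/2,\ v\ge\ell\}$, the bracket is a convex combination of two positive continuous functions. Therefore
\begin{equation}\label{A2}
\Delta w\ge c(v-\ell)_+\ge c'|\cL w|\qquad\text{for }|y|\ge\tfrac12,
\end{equation}
with $c'>0$. The first case of the lemma follows from \eqref{A1} if $\alpha_0$ is small. The second follows from \eqref{A1} and \eqref{A2}. The third follows from \eqref{A2} if $\alpha_1$ is large.
\end{proof}

\end{document}
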